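# Sharp regularization by noise for hyperbolic equations in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical drift regularity for equations in the plane driven by a fractional Brownian sheet with Hurst indices $H_1,H_2\le\frac12$. Put $H=\max(H_1,H_2)$. Strong well-posedness holds for drifts in $\mathcal C^\alpha$ when $\alpha>1-1/H$, and fails when $\alpha<1-1/H$. For $L^p$ drifts we prove path-by-path uniqueness and smooth dependence on the initial value in the whole range $d/p<1/H-1$. This includes the open case of a bounded measurable drift and the Brownian sheet. For the Cauchy problem for the one-dimensional wave equation with space-time white noise, we prove strong well-posedness for $\alpha>-1$ and path-by-path uniqueness for bounded measurable drift.

## 1. Introduction

We study the $\mathbb R^d$-valued equation
$$X_z=x+\int_{[0,z]}b(z',X_{z'})\,dz'+W_z,\qquad z=(s,t)\in Q=[0,1]^2. \tag{1}$$
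This is the stochastic wave equation in null coordinates. Since $b$ may depend on $z$, any continuous deterministic boundary data can be absorbed into $b$.

### Previous results

* For $d=1$ and monotone $b$, strong well-posedness is proved in [NT, ENO], and recently in [BOS] for sums of two sheets. For the Brownian sheet and bounded measurable $b$ it is proved in [BDMP].
* Bogso, Menoukeu-Pamen and Proske [BMP] treat $b\in L^\infty_zL^1_x$ when $H_1+H_2<\frac1{2(d+1)}$. They present this as a first step towards two goals: path-by-path uniqueness and smooth dependence on $x$.
* For the Brownian sheet, path-by-path uniqueness is known for componentwise monotone drifts [BDM1] and their differences [BM]. The bounded measurable case is stated as open in [BDM2].
* Distributional drifts are treated in [BHR, BHK] by nonlinear Young integration. That method needs the convolution of $b$ with the local time to have more than two derivatives. For the sheet, the local time estimate of [BHR] gains fewer than $1/(2H)$.
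* For the Cauchy problem, Masiero and Priola [MP] obtain pathwise uniqueness for Hölder drifts of exponent above $2/3$, in a Hilbert space setting.

For comparison, the one-parameter condition of Catellier and Gubinelli [CG] is $\alpha>1-1/(2H)$. For the stochastic heat equation, distributional drifts are treated in [ABLM] and path-by-path uniqueness in [BuM].

### Setting

Fix $H\in(0,\frac12]$ and two complete filtrations $(\mathcal F^1_s)$ and $(\mathcal F^2_t)$. A field is *adapted* if its value at $(s,t)$ is $\mathcal F^1_s\cap\mathcal F^2_t$-measurable. We assume:

**(N)** $W$ is continuous and adapted. Given $\mathcal F^1_{s-a}$, the variable $W_{s,t}$ is Gaussian with covariance $\sigma^2I$, where $\sigma\ge c(at)^H$. The same holds given $\mathcal F^2_{t-a}$, with $\sigma\geq c(as)^H$.

The fractional Brownian sheet satisfies (N) with $H=\max(H_1,H_2)$. Indeed, by its Volterra representation, the first conditional variance is $t^{2H_2}$ times that of a fractional Brownian motion. By local nondeterminism [P], it is at least $ct^{2H_2}a^{2H_1}$.

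The letters $L,M,N$ denote dyadic integers. Let $b_N$ be the Littlewood–Paley blocks of $b$ in $x$, and put $b^L=\sum_{N\le L}b_N$. We write $b\in L^\infty\mathcal C^\alpha$ if the $b_N$ are Borel and $\|b\|_\alpha=\sup_NN^\alpha\sup_{z,x}|b_N(z,x)|<\infty$.

A *classical solution* of (1), for a given path of $W$, is a continuous function $X$ with $\int_Q|b(z,X_z)|dz<\infty$ that satisfies (1). No adaptedness is required.

Distributional drifts require, as in [ABLM], a regularity class for $X-W$. For a rectangle $R=(s-a_1,s]\times(t-a_2,t]$, let $\psi(R)$ be the rectangular increment of $\psi$, and put
$$\nu(R)=\frac{a_1a_2}{st},\qquad \mu(R)=\min(a_1t,a_2s),\qquad \operatorname{osc}_\psi(u)=\sup_{\mu(R)\le u}\frac{|\psi(R)|}{\nu(R)^{1/2}}.$$
Let $\mathcal V$ be the set of continuous $\psi$ with $\sup_{u\le1}u^{\varepsilon-H}\operatorname{osc}_\psi(u)<\infty$ for all $\varepsilon>0$. Since $|R|\le\min(\mu(R),\nu(R))$, it contains the indefinite integrals of bounded functions. A *regular solution* is an adapted field $X$ such that $X-W\in\mathcal V$ almost surely and (1) holds with the integral defined as $\lim_L\int_{[0,z]} b^L(z',X_{z'})dz'$, uniformly in probability.

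### Results

**Theorem A.** *Assume (N), and let $b\in L^\infty\mathcal C^\alpha$ with $\alpha>1-1/H$. For each $x$ there is a regular solution, and any two coincide almost surely. The variable $X_z$ is a measurable function of $W|_{[0,z]}$. If bounded drifts, Lipschitz in $x$, converge to $b$ in $L^\infty\mathcal C^{\alpha'}$ for some $\alpha'>1-1/H$, then their solutions converge to $X$ uniformly in probability.*

**Theorem B.** *Assume (N). Let $b$ be Borel, with*
$$\sup_{z,y}\|b(z,\cdot)\|_{L^p(B(y,1))}<\infty,\qquad 1\le p\le\infty,\qquad d/p<1/H-1. \tag{2}$$
*Almost surely, for every $x$, equation (1) has exactly one classical solution $X^x$. The map $x\mapsto X^x\in C(Q;\mathbb R^d)$ is $C^k$ for every integer $k<1/H-d/p$.*

**Theorem C.** *Let $W$ be a fractional Brownian sheet, $H=\max(H_1,H_2)\le\frac12$ and $\alpha<1-1/H$. There is a Borel drift $b\in L^\infty\mathcal C^\alpha$ for which (1) with $x=0$ has no regular solution, and has two adapted classical solutions with different laws. This drift lies in $L^\infty_zL^p_x$ whenever $p\geq1$ and $d/p\ge-\alpha$.*

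**Theorem D.** *Consider $\Box u=b(\cdot,u)+\dot B$ in a backward light cone of $(0,\infty)\times\mathbb R$. Here $\dot B$ is $\mathbb R^d$-valued space-time white noise, and the Cauchy data are deterministic and lie in $C\times L^1_{\rm loc}$.*

1. *If $b\in L^\infty\mathcal C^\alpha$ with $\alpha>-1$, the conclusions of Theorem A hold, with regular solutions as defined in Section 6.*
2. *If $b$ is bounded and Borel, then for almost every realization of the noise there is exactly one continuous mild solution.*
3. *If $d\ge2$, the data vanish and $b(u)=|u|^{-1}e_1\in\mathcal C^{-1}$, then almost surely there is no classical solution.*

For $L^1$ drifts, Theorem B replaces the condition of [BMP] by $\max(H_1,H_2)<\frac1{d+1}$, which is optimal up to equality. It also achieves both goals of [BMP]. In particular, the noise $\sum_i\lambda_iW^{(i)}$ proposed there satisfies (N) for every $H>0$, provided it is continuous, $\lambda_i\ne0$ and the Hurst indices tend to zero. For this noise $x\mapsto X^x$ is $C^\infty$. We do not treat $H>\frac12$ or the endpoint $\alpha=1-1/H$ in (1).

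### Method

As in [L, GG, BLM], we reduce uniqueness to a linear Young equation whose coefficient is $\nabla b$ integrated along solutions. As in [BHK], we use a martingale inequality in each parameter. We apply it along the solution itself, and never use Girsanov's theorem.

The main new argument concerns non-adapted solutions. Union bounds over deterministic approximations go back to Davie [D], but here they lose a full derivative. We instead approximate a solution by *adapted fields with short descriptions*. One Picard step, followed by a sparse correction, improves the accuracy at almost no cost in description length. Iterating, we find that every classical solution is described to accuracy $\varepsilon$ by $\varepsilon^{-o(1)}$ symbols. The union bound then loses only an arbitrarily small power.

## 2. Tools

Write $\mathcal IF(z)=\int_{[0,z]}F$ and $f[\psi](z)=f(z,W_z+\psi_z)$. With $\psi=X-W$, equation (1) reads $\psi=x+\mathcal Ib[\psi]$. All fields called $\psi,\phi,y$ are constant on the axes. Lowering $\alpha$, we assume $\alpha<0$, and we put
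$$\kappa=\alpha-1+1/H>0.$$
The letter $\Xi$ denotes a random variable $\ge1$ that may change from line to line. Each of its moments is bounded in terms of the fixed parameters and the norm of $b$ only.

A sequence of Borel functions $f_N(z,x)$ is *normalized* if $|f_N|\le1$ and the spectrum of $f_N(z,\cdot)$ lies in the annulus with radii $N/4$ and $4N$ (in the ball of radius $4$ if $N=1$). By Bernstein's inequality, $|\nabla^jf_N|\le C_jN^j$, and the components of $N^{\alpha-j}\nabla^jb_N$ are normalized up to a constant.

### Cells

Put
$$\lg N=\log(eN),\qquad \tau=\tau_N=(N^{-1}\lg N)^{1/H}.$$
A *cell* is a set $S=(\ell_1,2\ell_1]\times(\ell_2,2\ell_2]$ with $\ell_i\in\{\frac12,\frac14,\dots\}$. It is *active* at frequency $N$ if $|S|>\tau$. We have
$$\#\{\text{active cells}\}\le C\lg^2N,\qquad \sum_{S\text{ inactive}}|S|^\theta\le C_\theta\tau^\theta\lg N\quad(\theta>0).\tag{3}$$
On an active cell put $\delta=\tau/|S|$, $h_i=\delta\ell_i$, and
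$$z^1=(s-h_1,t),\qquad z^2=(s,t-h_2),\qquad z^{12}=(s-h_1,t-h_2).$$
For a field $y$, put $D^iy=y(z^i)-y(z^{12})$ and $D^{12}y=y(z)-y(z^1)-y(z^2)+y(z^{12})$.

A *symbol* is a real Borel function $G(z,x,y)$ with $x$-spectrum in the above annulus, which is bounded by a fixed constant together with its first two $y$-derivatives. Convolution with a Gaussian of variance $\sigma^2$ multiplies the sup norm of such a function by at most $Ce^{-c\sigma^2N^2}$ [BCD, Lemma 2.4]. Since $h_1t\ge\tau$ on $S$, (N) gives
$$\big|\mathbb E[G(z,W_z,Y)\mid\mathcal F^1_{s-h_1}]\big|\le Ce^{-c\lg^2N}\le C\tau^4 \tag{4}$$
for $z\in S$ and $\mathcal F^1_{s-h_1}$-measurable $Y$. The same holds in the second direction.

**Lemma 1.** *Let $F_s$ be a bounded real process on an interval, adapted to $(\mathcal G_s)$. Suppose $|\mathbb E[F_s|\mathcal G_{s-h}]|\le v_s$ with $v$ deterministic.*

*(i) For $p\ge2$, $\ \|\int F\|_{L^p(\mathbb P)}\le2\sqrt{ph}\,\big(\int\|F_s\|_{L^p(\mathbb P)}^2ds\big)^{1/2}+\int v$.*

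*(ii) If $|F_s|\le u_s$ with $u_s$ bounded and $\mathcal G_{s-h}$-measurable, then for $\lambda,m>0$,*
$$\mathbb P\Big(\Big|\int F\Big|>\frac m\lambda+\lambda h\int u^2+\int v\Big)\le2e^{-m}.$$

*Proof.* The integral $\int F$ is the average over $\sigma\in[0,h)$ of $h\sum_jF_{\sigma+jh}$. For (i), centre each term conditionally and use the inequality $\|\sum d_j\|_p^2\le(p-1)\sum\|d_j\|_p^2$ for martingale differences [R]. Then apply Cauchy–Schwarz in $\sigma$.

For (ii), apply Hoeffding's lemma successively to the terms, and Jensen's inequality in $\sigma$. This gives $\mathbb E\exp(\pm\lambda\int F-\frac12\lambda^2h\int u^2-\lambda\int v)\le1$. ∎

**Lemma 2.** *Let $G$ be a symbol, $y$ an adapted field, $S$ an active cell and $m\ge1$. Let $\chi$ be deterministic, with $|\chi|\le1_S$. With probability at least $1-Ce^{-m}\lg N$,*
$$\begin{aligned}\Big|\int\chi\,G(z,W_z,y_z)dz\Big|\le C\Big(&m\tau|S|^{-1/2}\|\chi\|_{L^2}+\sqrt{mh_1}\,\|\chi D^1y\|_{L^2_sL^1_t}+\sqrt{mh_2}\,\|\chi D^2y\|_{L^2_tL^1_s}\\&+\int|\chi|\big(|D^1y||D^2y|+|D^{12}y|\big)+m\tau^4\Big).\end{aligned}$$

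*Proof.* Put $F^0=G(z,W_z,y(z^{12}))$ and $F^i=G(z,W_z,y(z^i))-F^0$ for $i=1,2$. By Taylor's formula,
$$|G(z,W_z,y_z)-F^0-F^1-F^2|\le C(|D^1y||D^2y|+|D^{12}y|).$$

The term $F^0$ satisfies (4) in both directions. Lemma 1(i), applied in $t$ and then in $s$, gives
$$\Big\|\int\chi F^0\Big\|_{L^p(\mathbb P)}\le Cp\big(\sqrt{h_1h_2}\,\|\chi\|_{L^2}+\tau^4\big).$$
Here $\sqrt{h_1h_2}=\tau|S|^{-1/2}$. Apply Markov's inequality with $p=\max(m,2)$.

The term $F^1$ satisfies (4) in the first direction. Moreover $|\int\chi F^1dt|\le u_s:=C\int|\chi|\min(1,|D^1y|)dt$, and $u_s$ is $\mathcal F^1_{s-h_1}$-measurable. Apply Lemma 1(ii) with $\lambda=\sqrt m/\rho$ for each of the $O(\lg N)$ dyadic $\rho\in[\tau^4,C]$. Then choose $\rho\asymp\tau^4+(h_1\int u^2)^{1/2}$. The term $F^2$ is symmetric. ∎

### Linear equations

Let $\Sigma_n(g)$ be the supremum of $\sum|g(R_i)|$ over families of at most $n$ disjoint rectangles. Put
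$$\operatorname{Var}g=\sup_n\Sigma_n(g),\qquad\|g\|_*=\sup_nn^{-1/2}\Sigma_n(g).$$
For $1\le q<2$, let $E$ be the Banach space of continuous paths of finite $q$-variation in $t$. Let $\mathbf E$ be the space of continuous $E$-valued paths of finite $q$-variation in $s$. If $g=\mathcal IF$, then $\|g\|_{\mathbf E}^q\le\sup\sum|g(R_i)|^q$, where the supremum is over disjoint families.

**Lemma 3.** *There is a bounded bilinear map $\mathcal Y:\mathbf E\times\mathbf E\to\mathbf E$ with $\mathcal Y(\mathcal Ia,Z)=\mathcal I(aZ)$ for bounded $a$. For matrix-valued $A$, the operator $I-\mathcal Y(A,\cdot)$ has an inverse of norm at most $C\exp(C\|A\|_{\mathbf E}^q)$.*

*Proof.* Young's theorem [LCL, Chapter 1] says that $(f,g)\mapsto\int_0^\cdot df\,g$ is a bounded bilinear map on continuous paths of finite $q$-variation, also in Banach spaces. Thus $A(s,\cdot)$ defines an operator $\mathcal A_s$ on $E$, and $s\mapsto\mathcal A_s$ has $q$-variation at most $C\|A\|_{\mathbf E}$. Set $\mathcal Y(A,Z)_s=\int_0^sd\mathcal A_uZ_u$. Riemann sums give the stated identity. Finally, split $[0,1]$ into at most $1+C\|A\|_{\mathbf E}^q$ intervals on which $\mathcal Y(A,\cdot)$ has norm at most $\frac12$, and solve on them successively. ∎

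Our aim in each theorem is the following bound, with some $K_0\ge1$:
$$\Sigma_n\big(\mathcal I(1_Sf_N[\psi])\big)\le K_0N^{\beta-1/H}\sqrt n\qquad\text{for all }S,N,n.\tag{$K_\beta$}$$
The left side is also at most $|S|$. Hence, for $0<\theta<1$, the $n$-th largest increment in a disjoint family is at most $K_0|S|^\theta N^{(1-\theta)(\beta-1/H)}n^{-(1+\theta)/2}$. If $(K_\beta)$ holds for the components of $N^{\alpha-j}\nabla^jb_N$ and $q(1+\theta)>2$, we get
$$\|\mathcal I(1_S\nabla^jb_N[\psi])\|_{\mathbf E}\le CK_0|S|^\theta N^{j-\alpha-(1-\theta)(1/H-\beta)}.\tag{5}$$
When $j+\beta<1+\kappa$, we take $\theta$ small and then $q$ close to $2$. The right side is then summable over $S$ and $N$.

## 3. Proof of Theorem A

Put $k_N=1+N\operatorname{osc}_\psi(4\tau_N)$. Then $\psi\in\mathcal V$ if and only if $\sup_NN^{-\varepsilon}k_N<\infty$ for all $\varepsilon>0$.

**Lemma 4.** *Let $(f_N)$ be normalized, let $\psi$ be continuous and adapted, and let $\eta>0$. Almost surely, for all frequencies, cells and rectangles:*

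*(a) $|\int_Rf_N[\psi]|\le\Xi N^{\eta-1/H}k_N^2\,(|R|/|S|)^{1/2}$ if $R\subset S$;*

*(b) $|\int_Rf_N[\psi]|\le\Xi N^{\eta-1/H}k_N^2\,\nu(R)^{1/2}$;*

*(c) $|\int_Rf_M[\psi]|\le(\tau_M\tau_N\nu(R))^{1/2}\big(\Xi\max(M,N)^\eta+CM^\eta k_M\big)$ if $\mu(R)\le4\tau_N$.*

*Proof.* On an active cell, $D^i\psi$ and $\psi(z)-\psi(z^i)$ are increments over rectangles with $\mu\le4\tau$ and $\nu\le2\delta$. For $D^{12}\psi$ we have $\mu\le4\tau$ and $\nu\le\delta^2$. Therefore
$$N|D^i\psi|+N|\psi(z)-\psi(z^i)|\le Ck_N\sqrt\delta,\qquad N|D^{12}\psi|\le k_N\delta.\tag{6}$$

(a) If $S$ is inactive or $|R|\le\tau^2$, the trivial bound $|R|$ suffices. Otherwise shrink $R$ to a rectangle on the grid of mesh $\tau^4$, with error $O(\tau^4)$. Apply Lemma 2 to $G=f_N(z,x+y/N)$, $y=N\psi$ and $\chi=1_R$. By (6), each term is at most $Cm\tau k_N^2(|R|/|S|)^{1/2}$.

There are polynomially many grid rectangles and active cells. With $m=\lambda\lg N$ and $\lambda$ large, the failure probabilities sum over all $N$ to at most $Ce^{-\lambda}$. This proves (a).

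(b) We have $|R\cap S|/|S|\le16\nu(R)$. Indeed, if $a_1\le s/2$, then any cell meeting $R$ has $\ell_1\ge s/4$. If $a_1>s/2$, the relative side length is at most $1<2a_1/s$. The same holds in $t$. Now use (a) on active cells, the trivial bound on the others, and (3).

(c) Put $\tau_*=\min(\tau_M,\tau_N)$. If $\nu(R)\le\tau_*^2$, use $|R|\le\nu(R)$. Otherwise shrink $R$ to the grid of mesh $\tau_*^4$. By symmetry, assume $\mu(R)=a_1t$.

Let $S$ be active at frequency $M$, and write $R\cap S=I\times J$. By (6), replacing $\psi(z)$ by $\psi(z^2)$ costs at most $Ck_M\sqrt\delta\,|I||J|$. Apply Lemma 1(ii) in $t$ to the resulting integral, with $u=|I|$ and $v=C\tau_M^4|I|$. Outside probability $2e^{-m}$, we obtain
$$\Big|\int_{R\cap S}f_M[\psi]\Big|\le C(\sqrt m+k_M)\,|I|\sqrt{h_2|J|}.\tag{7}$$
Moreover,
$$|I|^2h_2|J|=\tau_M\cdot|I|\ell_2\cdot\frac{|R\cap S|}{|S|}\le C\tau_M\mu(R)\nu(R).$$
On inactive cells use $|R\cap S|\le C(|S|\mu(R)\nu(R))^{1/2}$. Sum using (3), and take a union bound with $m=\lambda\lg\max(M,N)$. ∎

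**Lemma 5.** *Let $b$ be bounded and Lipschitz in $x$, and let $\psi=x+\mathcal Ib[\psi]$. For every $\varepsilon>0$ we have $k_N\le\Xi N^\varepsilon$ for all $N$. The moments of $\Xi$ depend on $b$ only through $\|b\|_\alpha$.*

*Proof.* Cut the side of $R$ that realizes $\mu(R)$ into $n$ equal parts. The $i$-th piece has $\mu\le\mu(R)/n$ and $\nu\le\nu(R)/i$. Hence
$$\operatorname{osc}_\psi(u')\le C\sqrt{u'/u}\,\operatorname{osc}_\psi(u)\qquad(u'\ge u).\tag{8}$$

Take $\varepsilon<\kappa/8$ and $\eta=\varepsilon/2$. We prove $\operatorname{osc}_\psi(4\tau_N)\le N^{\varepsilon-1}$ by downward induction on $N$. It holds for all large $N$, because $b$ is bounded and $\sqrt{\tau_N}\le N^{-1}\lg N$.

Suppose it holds at all frequencies $M>N$. By (8),
$$k_M\le1+CM\sqrt{\tau_M/\tau_N}\,N^{\varepsilon-1}\qquad(M\le N).$$
Since $H\le\frac12$, we also have $\sqrt{\tau_M\tau_N}\le M\tau_MN^{-1}\lg N$ for $M\le N$.

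Let $\mu(R)\le4\tau_N$ and $L\le N$, and write $\psi(R)=\sum_M\int_Rb_M[\psi]$. Use the trivial bound for $M\le L$, Lemma 4(c) for $L<M\le N$, and Lemma 4(b) for $M>N$. This gives
$$\begin{aligned}\frac{|\psi(R)|}{\nu(R)^{1/2}}&\le CL^{-\alpha}\sqrt{\tau_N}+C\Xi N^{\varepsilon-1}\sum_{M>L}M^{1+\eta-\alpha}\tau_M+C\Xi\sum_{M>N}M^{3\varepsilon-1-\kappa}\\&\le CN^{\varepsilon-1}\big(L^{-\alpha}N^{-\varepsilon/2}+\Xi L^{-\kappa/2}\big).\end{aligned}$$
Choose $L$ to be a large multiple of $\Xi^{2/\kappa}$. The induction then continues down to some $N_1\le C\Xi^C$. For $N<N_1$, use (8). ∎

*Proof of Theorem A.* Let $\psi,\tilde\psi$ come from regular solutions with drifts $b,\tilde b$ and the same $x$. Put $\psi^\vartheta=\vartheta\psi+(1-\vartheta)\tilde\psi$. By Lemma 4(a) and Cauchy–Schwarz, $\psi^\vartheta$ satisfies $(K_\beta)$ for every $\beta>0$, with
$$K_0=\Xi_\vartheta\sup_NN^{-\beta/2}\big(k_N(\psi)+k_N(\tilde\psi)\big)^2.$$
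The moments of $\Xi_\vartheta$ are bounded uniformly in $\vartheta$. By (5), the following series, and those defining $\psi$ and $\tilde\psi$, converge in $\mathbf E$:
$$A=\sum_N\int_0^1\mathcal I\nabla b_N[\psi^\vartheta]\,d\vartheta,\qquad U=\sum_N\mathcal I(b-\tilde b)_N[\tilde\psi].$$
The difference $Z=\psi-\tilde\psi$ solves
$$Z=U+\mathcal Y(A,Z).\tag{9}$$
Lemma 3 gives $\|Z\|_{\mathbf E}\le\Gamma\|b-\tilde b\|_\alpha$ with $\Gamma<\infty$ almost surely. This proves uniqueness. By Lemma 5, the variables $\Gamma$ are tight when each solution is either fixed or ranges over solutions with bounded Lipschitz drifts of bounded $\|\cdot\|_\alpha$-norm. This proves stability.

Lower $\alpha$ slightly, so that $\|b^L-b\|_\alpha\to0$. The solutions $\psi^L$ with drifts $b^L$ are then Cauchy in probability. Their limit $\psi$ has the stated measurability, and it lies in $\mathcal V$ by Lemma 5 and Fatou's lemma. In the identity $\psi^L=x+\sum_{N\le L}\mathcal Ib_N[\psi^L]$, the $N$-th term has expected norm $O(N^{-c})$, uniformly in $L$. So we may pass to the limit, and $W+\psi$ is a regular solution. ∎

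## 4. Proof of Theorem B

Fix an integer $1\le k<1/H-d/p$. Choose $\alpha<0$ with $\alpha\le-d/p$ and $k<1+\kappa$. By Hölder's inequality, every function satisfying (2), in particular $b$ and $|b|$, belongs to $L^\infty\mathcal C^\alpha$. We work with $|x|\le\rho$, for an arbitrary fixed integer $\rho$.

### 4.1. Programs

A *step function* is a rational constant plus a finite sum of terms $c1_{[u,1]\times[v,1]}$, with $c\in\mathbb Q^d$ and rational $u,v>0$. A *program* is a finite expression built from step functions by sums, rational multiples and the operations $\phi\mapsto\mathcal Ib^L[\phi]$. Its *length* is its number of characters in a fixed finite alphabet, with integers written in binary.

Each program defines a bounded adapted field. There are at most $e^{Cm}$ programs of length at most $m$. Let $\lfloor z\rfloor$ denote $z$ rounded down to the grid of mesh $2^{-J}$.

**Lemma 6.** *Let $g$ vanish on the axes. Let $J\ge2$ and $1\le K\le2^J$ be integers, and let $2^{-J}\le\varepsilon\le1$. If $\Sigma_K(g)\le2\varepsilon K$, there is a step function $\xi$ of length at most $CJ^3K$ with*
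$$|g(\lfloor z\rfloor)-\xi(z)|\le CJ^2\varepsilon,\qquad\operatorname{Var}\xi\le CJ^2\varepsilon K.$$

*Proof.* Binary expansion writes $(0,\lfloor z\rfloor]$ as a disjoint union of dyadic rectangles, at most one of each of $(J+1)^2$ shapes. The set $R^*$ of points $z$ whose expansion uses a given $R$ is a product of intervals. Its indicator is a step function of variation at most $4$.

For each shape, fewer than $K$ rectangles satisfy $|g(R)|>2\varepsilon$, and the sum of $|g(R)|$ over them is at most $2\varepsilon K$. For these rectangles, round $g(R)$ to $c_R\in2^{-J}\mathbb Z^d$. Take $\xi=\sum c_R1_{R^*}$. ∎

For an active cell with upper right corner $z_S$, define the seminorm
$$[y]_S=\sup_{n\ge1/\delta}n^{-1/2}\Sigma_n(y|_{[0,z_S]})\le\|y\|_*.$$

**Lemma 7.** *Let $(f_N)$ be normalized. Almost surely, the following hold simultaneously for all $N,n,m$, all active cells $S$, and all programs $\phi,\phi'$ of length at most $m$.*

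*(i) With $K=m+[N\phi]_S^2$,*
$$\Sigma_n\big(\mathcal I(1_Sf_N[\phi])\big)\le\Xi\,\tau\lg N\,(K+\sqrt{Kn}).$$

*(ii) If $\varepsilon\in[2^{-m},1/N]$ is dyadic and $\|\phi'-\phi\|_\infty\le2\varepsilon$, then, with $K=m+[N\phi]_S^2+[(\phi'-\phi)/\varepsilon]_S^2$,*
$$\Sigma_n\big(\mathcal I(1_S(f_N[\phi']-f_N[\phi]))\big)\le\Xi\,N\varepsilon\,\tau\lg N\,(K+\sqrt{Kn}).$$

*For step functions one may take $K=m$ in both bounds.*

*Proof.* First fix a symbol $G$ and an adapted field $y$. We claim that, outside probability $\tau^2e^{-m}$, for all $n$,
$$\Sigma_n\big(\mathcal I(1_SG(\cdot,W,y))\big)\le C\tau\lg N\,(K+\sqrt{Kn}),\qquad K=m+[y]_S^2.\tag{10}$$

Intervals of length $h_i$ whose endpoints form a progression of step $h_i$ are disjoint. Averaging over the offsets of these progressions gives
$$\int\sup_s|D^1y|\,dt\le C\ell_2\sqrt\delta\,[y]_S,\qquad\int\sup_t|D^2y|\,ds\le C\ell_1\sqrt\delta\,[y]_S,\qquad\int_S|D^{12}y|\le C\tau[y]_S,\tag{11}$$
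where the variables range over $S$.

If $n>\tau^{-2}$, then (10) is trivial. Otherwise intersect the $n$ rectangles with $S$ and shrink them to the grid of mesh $\tau^4$, with total error $O(\tau^2)$. Divide them into $n'=\lceil n/m\rceil$ groups of at most $m$. Let $\chi_1,\dots,\chi_{n'}$ be the sums of their indicators, signed according to the increments.

There are at most $e^{Cm\lg N}$ possible functions $\chi_j$. So Lemma 2, with $C'm\lg N$ in place of $m$, holds for all of them outside the stated probability. Since the groups are disjoint,
$$\sum_j\|\chi_j\|_{L^2}\le\sqrt{n'|S|},\qquad\sum_j\|\chi_jD^1y\|_{L^2_sL^1_t}\le\sqrt{n'}\,\|1_SD^1y\|_{L^2_sL^1_t},$$
and likewise for $D^2y$. By (11), the total is at most
$$C\tau\lg N\big(m\sqrt{n'}+\sqrt{mn'}\,[y]_S+[y]_S^2+m\big).$$
This proves (10).

For (i), take $G=f_N(z,x+y/N)$ and $y=N\phi$. For (ii), fix $\pi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ equal to the identity on $B(0,2)$. Take $y=(y',y'')=(N\phi,(\phi'-\phi)/\varepsilon)$ and
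$$G=(N\varepsilon)^{-1}\big(f_N(z,x+y'/N+\varepsilon\pi(y''))-f_N(z,x+y'/N)\big).$$
This is a symbol because $N\varepsilon\le1$. Step functions are deterministic, so they can be included in the $z$-dependence of $G$, and then $y=0$.

Finally, use (10) with $\lambda m$ in place of $m$, and sum over $N,S,m,\varepsilon,\phi,\phi'$. For large $\lambda$, the total failure probability is at most $Ce^{-\lambda}$. ∎

### 4.2. Perturbations of bounded variation

**Lemma 8.** *Let $(f_N)$ be normalized and $\eta>0$. Almost surely, for all $N$, all $R$ and all continuous $\psi$ with $|\psi(0)|\le\rho$,*
$$\Big|\int_Rf_N[\psi]\Big|\le\Xi N^{\eta-1/H}(1+N\operatorname{Var}\psi).$$

*Proof.* We may assume $V=\operatorname{Var}\psi\le1/\tau$. Let $J$ be a large multiple of $\lg N$. For each dyadic $\varepsilon\in[\tau/(2N),1/N]$, Lemma 6 gives a step function $\xi_\varepsilon$ within $\varepsilon$ of $\psi(\lfloor\cdot\rfloor)$, of length at most $CJ^5(1+V/\varepsilon)$.

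Since $\int|\psi-\psi(\lfloor\cdot\rfloor)|\le2^{1-J}V$, replacing $\psi$ by the finest $\xi_\varepsilon$ costs $O(\tau)$. Apply Lemma 7 with $n=1$ to $\xi_{1/N}$ and to consecutive pairs $\xi_\varepsilon,\xi_{\varepsilon/2}$. On each active cell, each of these $O(\lg N)$ terms is at most $\Xi\tau(1+NV)\lg^6N$. Sum using (3). ∎

Let $\mathcal B_\rho$ be the set of continuous $\psi$ with $|\psi(0)|+\operatorname{Var}\psi\le\rho$.

**Lemma 9.** *Let $g$ satisfy (2). Almost surely, for all $\rho$ and all $\psi\in\mathcal B_\rho$, the function $g[\psi]$ is integrable and $\int_Rg[\psi]=\sum_N\int_Rg_N[\psi]$. The series converges uniformly in $R$ and $\psi\in\mathcal B_\rho$.*

*Proof.* Put $T(g)=\sum_N\sup_{\psi\in\mathcal B_\rho,\,R}|\int_Rg_N[\psi]|$. By Lemma 8, the $N$-th term has expectation $O(N^{-\kappa/2})$.

Suppose $g^{(i)}$ is bounded in the norm (2) and tends to zero in $L^1_{\rm loc}(Q\times\mathbb R^d)$. Then each fixed term tends to zero boundedly, because the Littlewood–Paley kernels are Schwartz functions. Hence
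$$\mathbb E\,T(g^{(i)})\to0.\tag{12}$$

Let $\mathcal N\subset Q\times\mathbb R^d$ be a null set. Cover it by open sets $O_i$ with $|O_i|\to0$. Each $1_{O_i}$ is an increasing limit of nonnegative Lipschitz functions, for which the series identity is clear. Thus (12) and monotone convergence give $\mathbb E\sup_{\mathcal B_\rho}\int1_{O_i}[\psi]\to0$. So almost surely $\int1_{\mathcal N}[\psi]=0$ for all $\psi\in\mathcal B_\rho$.

If $g$ is bounded, then $g^L\to g$ boundedly outside a null set, and the lemma follows. In general, apply this to $g1_{|g|\le i}$. By (12), $T(g1_{|g|>i})\to0$ almost surely along a subsequence. Conclude by monotone convergence for $|g|$, and then by dominated convergence for $g$. ∎

Let $\mathcal S=\mathcal S(\omega)$ be the set of all $\psi=X-W$, where $X$ is a classical solution with $|x|\le\rho$.

**Lemma 10.** *There is $\gamma>0$ such that, almost surely, every $\psi\in\mathcal S$ satisfies*
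$$\operatorname{Var}(\psi|_{[0,z]})\le\Xi(st)^H,\qquad|\psi(R)|\le\Xi|R|^\gamma.\tag{13}$$

*Proof.* Put $V_z=\int_{[0,z]}|b|[\psi]<\infty$. The stopped field $\psi(\cdot\wedge z)$ has variation at most $V_z$. Apply Lemmas 8 and 9 to this field and to $|b|$. For every $L$,
$$V_z\le CL^{-\alpha}st+\Xi L^{-\kappa/2}(L^{-1}+V_z).$$
Take the least $L\ge(2\Xi)^{2/\kappa}(st)^{-H}$ and absorb $V_z$. Since $1+\alpha H\ge H$, the first bound follows. The second follows from $|\psi(R)|\le\Xi\sum_N\min(N^{-\alpha}|R|,N^{-\kappa/2})$. ∎

### 4.3. Every solution has a short description

Fix $\omega$ for which the preceding lemmas hold for $b$, $|b|$ and the components of $N^{\alpha-j}\nabla^jb_N$, $j\le k$. The rest of this subsection is deterministic. We write $A\lessapprox B$ if $A\le C_\eta\varepsilon^{-\eta}B$ for every $\eta>0$, uniformly over the functions considered.

A family of functions has *exponent* $\beta\in(0,1]$ if, for each member $\psi$ and each dyadic $\varepsilon\le1$, there is a program $\phi_\varepsilon$ with
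$$\|\psi-\phi_\varepsilon\|_\infty\le\varepsilon,\qquad\operatorname{length}(\phi_\varepsilon)\lessapprox\varepsilon^{-\beta},\qquad\|\psi-\phi_\varepsilon\|_*\lessapprox\varepsilon^{1-\beta/2}.$$
The program may depend on $\omega$ and $\psi$, since Lemma 7 holds for all programs at once.

**Proposition 11.** *The family $\mathcal S$ has arbitrarily small exponent. For every $\beta>0$, the bound $(K_\beta)$ holds uniformly over convex combinations of two members of $\mathcal S$.*

*Proof.* **Step 1: compression.** Let $K=\varepsilon^{-\beta}$. Suppose $g$ vanishes on the axes, has $\gamma$-Hölder constant $\lessapprox\varepsilon^{-C}$, and satisfies $\Sigma_n(g)\lessapprox\varepsilon(K+\sqrt{Kn})$ for all $n$. Then there is a step function $\xi$ with
$$\|g-\xi\|_\infty\le\varepsilon/2,\qquad\operatorname{length}(\xi)\lessapprox K,\qquad\|g-\xi\|_*\lessapprox\varepsilon\sqrt K.$$

To see this, let $J$ be a large multiple of $\lg(1/\varepsilon)$. Apply Lemma 6 with $\varepsilon/(CJ^2)$ and $\lceil C_\eta J^4K\varepsilon^{-\eta}\rceil$ in place of $\varepsilon$ and $K$. This gives the first two bounds and $\operatorname{Var}\xi\lessapprox\varepsilon K$. For the third, bound $\Sigma_n(g-\xi)$ by $2n\varepsilon$ when $n\le K$, and by $\Sigma_n(g)+\operatorname{Var}\xi$ when $n>K$.

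By (13), this applies to $g=\psi-x$ with $\beta=1$. So $\mathcal S$ has exponent $1$.

**Step 2: chaining.** Consider a family of exponent $\beta$ that satisfies (13). On active cells,
$$[N\psi]_S\le CN|S|^H\delta^{1/2}=CN\tau^H\delta^{1/2-H}\le C\lg N.$$
Thus, for $N\le1/\varepsilon$, both $[N\phi_\varepsilon]_S^2$ and $[(\phi_{\varepsilon/2}-\phi_\varepsilon)/\varepsilon]_S^2$ are $\lessapprox\varepsilon^{-\beta}$.

Apply Lemma 7(ii) along $\phi_\varepsilon,\phi_{\varepsilon/2},\dots$, down to accuracy about $\varepsilon\tau$. Bound the remaining difference trivially by $CN\varepsilon\tau$. Since $\beta\le1$,
$$\Sigma_n\big(\mathcal I(1_S(f_N[\psi]-f_N[\phi_\varepsilon]))\big)\lessapprox N\tau\,\varepsilon\big(\varepsilon^{-\beta}+\varepsilon^{-\beta/2}\sqrt n\big).\tag{14}$$
Taking $\varepsilon=1/N$ and adding Lemma 7(i) gives
$$\Sigma_n\big(\mathcal I(1_Sf_N[\psi])\big)\le C_\eta N^{\eta-1/H}\big(N^\beta+N^{\beta/2}\sqrt n\big).\tag{15}$$
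Both bounds are trivial on inactive cells. By (3), they also hold with $1_S$ removed.

**Step 3: improving the exponent.** Suppose $\mathcal S$ has exponent $\beta$, and let $\psi\in\mathcal S$. Put $K=\varepsilon^{-\beta}$ and $g=\psi-x-\mathcal Ib^{1/\varepsilon}[\phi_\varepsilon]$. By the equation and Lemma 9,
$$g=\sum_{N\le1/\varepsilon}\mathcal I(b_N[\psi]-b_N[\phi_\varepsilon])+\sum_{N>1/\varepsilon}\mathcal Ib_N[\psi].$$
Recall that $1-\alpha=1/H-\kappa$. We estimate $\Sigma_n(g)$ in three ranges.

* The frequencies $N\le K^H$ contribute at most $C\varepsilon K^{H(1-\alpha)}=C\varepsilon K^{1-\kappa H}$, by the Lipschitz bound on $b_N$.
* The frequencies $K^H<N\le1/\varepsilon$ contribute $\lessapprox\varepsilon K^{-\kappa H}(K+\sqrt{Kn})$, by (14).
* The frequencies $N>1/\varepsilon$ contribute $\lessapprox\varepsilon^{1+\kappa}(K+\sqrt{Kn})$, by (15).

Therefore
$$\Sigma_n(g)\lessapprox\varepsilon'(K+\sqrt{Kn}),\qquad\varepsilon'=\varepsilon K^{-\kappa H}.\tag{16}$$
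We have $K=(\varepsilon')^{-\beta'}$, where
$$1/\beta'=1/\beta+\kappa H.$$
The Hölder condition of Step 1 holds by (13) and the bound $|b^{1/\varepsilon}|\le C\varepsilon^\alpha$. Let $\xi$ be given by Step 1 at accuracy $\varepsilon'$, and let $\bar x$ be $x$ rounded to accuracy $\varepsilon'/2$. The program
$$\bar x+\mathcal Ib^{1/\varepsilon}[\phi_\varepsilon]+\xi$$
has length $\lessapprox K$, uniform error at most $\varepsilon'$, and $\|\cdot\|_*$-error $\lessapprox\varepsilon'\sqrt K$. Successive values of $\varepsilon'$ have bounded ratios, so $\mathcal S$ has exponent $\beta'$.

Finitely many repetitions give any desired positive exponent. Convex combinations have the same exponent, by rounding the weight, and they satisfy (13). Now (15) gives the last assertion. ∎

### 4.4. Conclusion

For $\psi,\tilde\psi\in\mathcal S$ and $0\le j\le k$, put
$$A^j(\psi,\tilde\psi)=\sum_N\int_0^1\mathcal I\nabla^jb_N[\vartheta\psi+(1-\vartheta)\tilde\psi]\,d\vartheta,\qquad A^j(\psi)=A^j(\psi,\psi).$$
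By Proposition 11 and (5), these series converge uniformly in $\mathbf E$. So each $A^j$ is bounded, and is continuous for the sup norm of its arguments. We have $A^0(\psi)=\psi-x$ and
$$A^j(\psi)-A^j(\tilde\psi)=\mathcal Y\big(A^{j+1}(\psi,\tilde\psi),\psi-\tilde\psi\big)\qquad(j<k).\tag{17}$$
The case $j=0$ and Lemma 3 give
$$\psi-\tilde\psi=\big(I-\mathcal Y(A^1(\psi,\tilde\psi),\cdot)\big)^{-1}(x-\tilde x).\tag{18}$$
This proves uniqueness and Lipschitz dependence on $x$.

For existence, first let $x$ be rational. The drifts $b^L$ satisfy (2) uniformly, so $\sup_L\mathbb E\operatorname{Var}\psi^L<\infty$ by Lemma 10. By Fatou's lemma, the limit $\psi$ from Theorem A has bounded variation. By Lemma 9, it gives a classical solution. For general $x$, take limits using (18) and (13). The limit is a solution by the uniform convergence in Lemma 9.

Call this solution $\psi^x$. By (18) and (17), the maps $x\mapsto\psi^x$ and $x\mapsto A^j(\psi^x)$, $j<k$, are $C^1$ into $\mathbf E$, with
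$$D\psi^x=\big(I-\mathcal Y(A^1(\psi^x),\cdot)\big)^{-1}\mathrm{Id},\qquad D\,A^j(\psi^x)=\mathcal Y\big(A^{j+1}(\psi^x),D\psi^x\big).$$
Suppose $\psi^x$ is $C^m$ with $m<k$. Downward induction on $j$ shows that $A^j(\psi^x)$ is $C^{\min(m,k-j)}$. Hence $A^1(\psi^x)$ is $C^m$, and $\psi^x$ is $C^{m+1}$. This proves Theorem B. ∎

## 5. Proof of Theorem C

We adapt the idea of the supercritical Peano examples for ordinary SDEs (see [GG]). Assume $H=H_1$. Put $\gamma=1/(1-\alpha)<H$, and choose $\sigma>0$ with $\gamma(1+\sigma)<H$. Define
$$O=\{s>0,\ t\ge s^\sigma\},\qquad w=(st)^{\gamma-1}1_O,\qquad\psi_0=\mathcal Iw.$$
If $(s,t)\in O$, then $(0,2^{-1/\sigma}s]\times[t/2,t]\subset O$. Hence on $O$,
$$\psi_0\asymp(st)^\gamma\ge s^{\gamma(1+\sigma)},\qquad w\psi_0^{-\alpha}\asymp1.$$

Choose $\varphi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ equal to $e_1$ near $0$ and near $e_1$, equal to $-e_1$ near $-e_1$, and with vanishing moments up to order $\lceil-\alpha\rceil$. Set
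$$b(z,x)=w(z)\varphi(x/\psi_0(z))\ \text{ on }O,\qquad b=0\ \text{ elsewhere}.$$
The moment conditions give $\|(\varphi(\cdot/r))_N\|_\infty\le C(Nr)^{-\alpha}$, so $b\in L^\infty\mathcal C^\alpha$. Also $\|b(z,\cdot)\|_{L^p}=Cw\psi_0^{d/p}$ is bounded when $d/p\ge-\alpha$.

By scaling and Borel–Cantelli, $\sup_t|W_{s,t}|=O(s^{H'})$ almost surely for all $H'<H$. Thus $|W|/\psi_0\to0$ uniformly on $O$ as $s\to0$. Both fields $W\pm\psi_0e_1$ therefore solve (1) on a strip $s\le s_0(\omega)$.

On $\{s\ge1/n\}$ the drift is bounded and Lipschitz in $x$. Let $X^{\pm,n}$ solve (1) with drift $\pm we_1$ for $s\le1/n$ and drift $b$ for $s>1/n$. These fields are adapted. Once $1/n<s_0$, they do not depend on $n$ and they solve (1). Their limits $X^\pm$ satisfy $X^\pm_{s,1}/\psi_0(s,1)\to\pm e_1$ as $s\to0$, so their laws differ.

Finally, a regular solution would be classical, because $|b^L|\le Cw\in L^1(Q)$ and $b^L\to b$ pointwise. It would satisfy $\sup_t|X_{s,t}|=O(s^{H'})$ for all $H'<H$. Then $b(z,X_z)=w(z)e_1$ for small $s$, so $X=W+\psi_0e_1$ there. This contradicts $\psi_0(s,1)\asymp s^\gamma$. ∎

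## 6. Proof of Theorem D

Absorb the free wave into $b$, pass to null coordinates and rescale. The mild equation becomes $\psi=\mathcal Ib[\psi]$ on $Q=[-1,1]^2$. Here $\mathcal I$ integrates from $(-1,-1)$, the drift vanishes outside $\Delta=\{s+t>0\}$, and
$$W_z=\dot B(\Delta\cap\{z'\le z\}).$$
The filtrations are generated by the noise in the half-planes $\{s'\le s\}$ and $\{t'\le t\}$. The axes are now the left and bottom sides of $Q$. We have $H=\frac12$ and $\kappa=\alpha+1$.

For a rectangle with upper right corner $(s,t)$ and $r=s+t>0$, first shorten its sides $a_i$ to at most $r$. This does not change $R\cap\Delta$. Then put
$$\nu(R)=a_1a_2/r^2,\qquad\mu(R)=r\min(a_1,a_2).$$
Regular solutions are defined as before, with these quantities and with $\psi=0$ outside $\Delta$.

**Cells.** For dyadic $\ell\le\frac12$, let $\Delta_\ell$ be the union of the dyadic squares of side $\ell$ whose lower left corner satisfies $s+t\ge\ell$. Put $\Delta_1=\emptyset$. The cells of size $\ell$ are the squares of side $\ell$ in $\Delta_\ell\setminus\Delta_{2\ell}$. There are $O(1/\ell)$ of them, at most two in each row or column, and $\ell<s+t\le4\ell$ on them.

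On an active cell, $h_1=h_2=\tau/\ell$. The conditional variance in (4) is an area of at least $\tau/2$, so (4) holds. The rectangles in (6) satisfy the same bounds on $\mu$ and $\nu$. There are $O(\tau^{-1/2})$ active cells, so the union bounds still converge.

Consequently Lemmas 2, 4(a) and 7, estimate (7), and Lemmas 8 and 9 for $R$ inside a cell, hold with the same proofs. Only the steps that sum over cells need to be redone.

**The a priori bound.** Let $a_1\le a_2$, and write $R\cap S=I\times J$. For each size $\ell$ we have $\sum_S|I|\le2a_1$. We also have $|J|/\ell\le Ca_2/r$: this is trivial if $a_2>r/4$, and otherwise $\ell\ge r/8$.

By (7), the active cells of each size contribute at most
$$C(\sqrt m+k_M)\sqrt{\tau_M}\,a_1\sqrt{a_2/r}=C(\sqrt m+k_M)\sqrt{\tau_M\mu(R)\nu(R)}.$$
There are $O(\lg M)$ such sizes. The inactive cells contribute at most $C\sqrt{\tau_M\mu(R)\nu(R)}$. Since $|R\cap\Delta|\le4\min(\mu(R),\nu(R))$, Lemma 4(c) follows as before.

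In the subdivision proving (8), the $i$-th piece now has $\nu\le4\nu(R)/i$. (If $a_1\le r/2$, use $s+t\geq r/2$ at its corner. Otherwise use $\nu\le1/i$ and $\nu(R)>\frac14$.) So (8) holds.

In Lemma 5, use Lemma 4(c) also for $M>N$. These frequencies contribute at most
$$C\Xi\sqrt{\tau_N}\sum_{M>N}M^{2\varepsilon-\alpha}\sqrt{\tau_M}\le C\Xi N^{-1-\kappa/2}.$$
This is the same bound as before, so Lemma 5 holds.

**The linear equation.** Suppose $(K_\beta)$ holds with $\beta<\kappa$. Let $A_S,U_S,Z_S$ be the contributions of a cell $S$ to the terms of (9). Then $Z=\sum_SZ_S$ and $Z_S=U_S+\mathcal Y(A_S,Z)$.

Apply (5) with $j=1$ and a small $\theta$, and with $j=0$ and $\frac12+\theta$ in place of $\theta$. In the second case the power of $N$ is $-\kappa+\beta/2+\theta(2-\beta)<0$. For cells of size $\ell$ we obtain
$$\|A_S\|_{\mathbf E}\le K_1\ell^{2\theta},\qquad\|U_S\|_{\mathbf E}\le K_2\ell^{1+2\theta},\qquad\|Z_S\|_{\mathbf E}=O(\ell^{1+2\theta}),$$
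where $K_1=C\int_0^1K_0\,d\vartheta$ and $K_2=CK_0\|b-\tilde b\|_\alpha$.

Let $K_3<\infty$ be the supremum of $\ell^{-1-2\theta}\|Z_S\|_{\mathbf E}$ over cells of size $\ell\le\ell_0$. The term $\mathcal Y(A_S,Z)$ depends only on $Z|_S$. Each $\Delta_\ell$ is closed upwards in the coordinatewise order, so only cells of size $\ell'\le\ell$ contribute to $Z|_S$. There are $O(\ell/\ell')$ such cells of each size. Hence, for $\ell\le\ell_0$,
$$\|\mathcal Y(A_S,Z)\|_{\mathbf E}\le CK_1\ell^{2\theta}\sum_{\ell'\le\ell}\frac\ell{\ell'}K_3(\ell')^{1+2\theta}\le CK_1\ell_0^{2\theta}K_3\,\ell^{1+2\theta}.$$
Choose $\ell_0$ maximal with $CK_1\ell_0^{2\theta}\le\frac12$. Then $K_3\le2K_2$.

It follows that $Z=U'+\mathcal Y(A',Z)$, where $\|U'\|_{\mathbf E}\le CK_2$ and $A'$ is the sum of the $A_S$ over cells of size greater than $\ell_0$. Since $\|A'\|_{\mathbf E}\le CK_1/\ell_0$, Lemma 3 gives
$$\|Z\|_{\mathbf E}\le C\exp(CK_1^C)K_2.\tag{19}$$

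**Part 1.** The proof of Theorem A now applies, with (19) in place of Lemma 3.

**Part 2.** Take $\alpha=-1/20$, so that $\kappa=19/20$. Since $b$ is bounded, every classical solution has $\psi$ Lipschitz and $\operatorname{Var}(\psi|_{\{z\le z_S\}})\le C|S|$. These bounds replace (13). So the solutions have exponent $1$, and (14) and (15) hold on each cell, uniformly in the cell.

Run Step 3 of Proposition 11 once, with $K=1/\varepsilon$. Each cell contributes $\lessapprox\varepsilon^{1+\kappa/2}(K+\sqrt{Kn})$ to $\Sigma_n(g)$. There are $O(\varepsilon^{-1/8})$ cells of size at least $\varepsilon^{1/8}$. The other cells have total area $O(\varepsilon^{1/8})$. Since $b$ and the $b^L$ are uniformly bounded, they contribute $O(\varepsilon^{9/8}K)$.

Thus (16) holds with $\varepsilon'=\varepsilon^{9/8}$, and the solutions have exponent $8/9$. By (15), their convex combinations satisfy $(K_\beta)$ with $\beta=9/10<\kappa$. Now (19), with $K_2=0$, gives uniqueness.

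For existence, the $\psi$ from Part 1 has bounded mixed derivative, because the $b^L$ are uniformly bounded. By Lemma 9 on each cell, it gives a classical solution.

**Part 3.** Suppose $X=W+\psi$ is a classical solution, and put $P_\ell=\{\ell<s+t\le2\ell\}$ for dyadic $\ell$. By Fubini's theorem, $\int_{P_\ell}|\psi|\le C\ell^2\|b(X)\|_{L^1}$. Also $\mathbb E\int_{P_\ell}|W|\le C\ell^2$. By Fatou's lemma, $\liminf_{\ell\to0}\ell^{-2}\int_{P_\ell}|X|<\infty$, on a full-measure event that does not depend on $X$.

The second coordinate of $X$ equals that of $W$, so $X\ne0$ almost everywhere in $\Delta$. By Cauchy–Schwarz,
$$\int_{P_\ell}|X|^{-1}\ge|P_\ell|^2\Big/\int_{P_\ell}|X|\ge c(\omega,X)>0$$
for infinitely many $\ell$. This contradicts the integrability of $b(X)$. ∎
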